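\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large \bf Finite Renormalization of Newton's Constant\\
Beyond One Loop}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{quote}
\noindent
I calculate the contribution of massive particles to Newton's constant in
interacting quantum field theories. The relation between this constant and the
particle masses proposed by Parker rests on the partially summed propagator at
one loop. I extend the partial summation to vacuum graphs with any number of
loops, find its exponent in closed form, and reduce the complete two-loop term
linear in the curvature to known integrals for spins 0, 1/2 and 1. In
asymptotically free gauge theories whose masses run fast enough, including QCD
with five to sixteen flavors, the contribution of the masses is finite and
independent of the subtraction scheme. Each term of Parker's sum is then
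reversed in sign and enhanced by the inverse gauge coupling. For fermions I give
this relation to next-to-leading order. It shows that their masses cannot be the
sole source of a positive gravitational constant, while scalar masses can.
\end{quote}

\bigskip
\section{Introduction}

The measured strength of gravity includes the response of the vacuum to
curvature. That response grows with the masses of the particles in the vacuum,
so Newton's constant $G$ is sensitive to particles far too heavy to be produced.
Sakharov suggested that it has no other origin.\cite{sak} To confront this idea
with a theory of elementary particles, one needs a relation between $G$ and the
masses that has a definite sign and definite coefficients.

In 1998, Parker\cite{parker} proposed the relation
\begin{equation}
(16\pi G)^{-1}=\kappa-\sum_i A_iB_iN_iM_i^2 ,
\label{eq:parker}
\end{equation}
and conjectured that the constant $\kappa$ is negligible. Here $N_i$ and $M_i$
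are multiplicities and masses. A real scalar has $A=1/64\pi^2$ and $B=\xi-1/6$,
and a Dirac field has $A=-1/16\pi^2$ and $B=1/12$. The relation comes from the
theorem of Parker, Toms and Jack\cite{pt,jp} that all factors of the scalar
curvature $R$ in the proper-time series of a propagator sum to an exponential.
It is a one-loop result, and it depends on how $\kappa$ is defined. In the
$\overline{\rm MS}$ scheme the same graphs give
\begin{equation}
(16\pi G)^{-1}=\kappa(\mu)-2\sum_iA_iB_iN_im_i^2
 \left[\ln(m_i^2/\mu^2)-1\right],
\label{eq:oneloop}
\end{equation}
and Eq.~(\ref{eq:parker}) corresponds to setting each logarithm equal to $3/2$.
Another choice changes the sum in both size and sign.

Several ways around this difficulty are known. The one-loop divergence can be
cancelled by tuning the spectrum\cite{ffz,visser} or by summing over infinite
towers of states.\cite{kpv} The Adler--Zee formula\cite{adler} applies to
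interacting fields. It is ambiguous at the order of the squared confinement
scale,\cite{david} and it has been estimated numerically for pure gauge
theory.\cite{dm} The work closest to the mass relation found here is that of
Elizalde, Lousto, Odintsov and Romeo,\cite{elor} who integrated the one-loop
renormalization group equation for $G$ in asymptotically free unified theories
(see also Ref.~\cite{bos}). That approximation cannot determine a term of the
order appearing in Eq.~(\ref{eq:parker}), because two-loop graphs contribute at
the same order.

Beyond one loop, Jack and Osborn\cite{jo} studied the divergences of
curved-spacetime graphs. Carneiro and von Gersdorff\cite{cg} gave an algorithm
for expanding any scalar graph in normal coordinates, applied it at two loops,
and left spin for later work. Herbst\cite{herbst} obtained the Einstein term
from the graphs of a matrix model whose propagator is a heat kernel at one fixed
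time. Here I obtain a closed expression for the exponent that sums the factors
of $R$ in an arbitrary graph, the full two-loop term linear in $R$ for arbitrary
masses and spins up to 1, and the next-to-leading mass relation of
Eq.~(\ref{eq:main}). To my knowledge these results are new.

I first extend the partial summation to all loop orders. Next I evaluate the
two-loop graphs, and finally I derive the mass relation and apply it to
Parker's conjecture. The metric is classical and Euclidean, with $R>0$ on a
sphere, and $(16\pi G)^{-1}$ is the coefficient of $\int dv\,R$ in the logarithm
of the partition function. The matter fields are treated in perturbation theory
in $d=4-2\epsilon$ dimensions, with ${\rm tr}\,1=4$ for Dirac spinors.

\section{Partially Summed Vacuum Graphs}

Consider a connected vacuum graph whose vertices are built from the metric,
Dirac matrices and covariant derivatives. Write the propagator of line $e$ as
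$\int dt_e\,e^{-m_e^2t_e}K_e$. Here $K_e$ is the heat kernel of
$-\nabla^2+\xi_eR$, with $\xi_e=0$ for ghosts and $\xi_e=1/4$ for spinors. A
spinor line also carries the factor $m_e-\gamma\cdot\nabla$. For a vector in the
Feynman gauge the operator is $-\delta_{ab}\nabla^2+R_{ab}$, and I set
$\xi_e=0$.

Hold the $t_e$ fixed, place one vertex (the root) at $x$, and integrate over the
others. Let $W$ be the local curvature expansion of the result, without the
factors $e^{-m_e^2t_e}$. Regard the graph as an electrical network with
resistances $t_e$, and let $\ell=\sum_et_e$. Denote by $r_e$ the effective
resistance between the ends $e_\pm$ of line $e$, and by $\rho_v$ the effective
resistance between vertex $v$ and the root. Then, in arbitrary dimension,
\begin{gather}
W=e^{fR}\,\widetilde W,\qquad f=\frac{\ell}{4}-\tau-\sum_e\xi_et_e ,
\label{eq:summed}\\
\tau=\sum_e\left[\frac{(t_e-r_e)^2}{12\,t_e}
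 +\frac{(\rho_{e_+}-\rho_{e_-})^2}{4\,t_e}\right].
\label{eq:tau}
\end{gather}
For scalar lines without derivative couplings, $\widetilde W$ contains no
undifferentiated factor of $R$ at any order. In general, the number of such
factors in any term of $\widetilde W$ is bounded by a constant that depends only
on the graph. A single closed line has $r_e=0$ and $\tau=t/12$. Then
$f=(1/6-\xi)t$, which is the exponent of Refs.~\cite{pt,jp}.

To prove Eq.~(\ref{eq:summed}), use normal coordinates $y_v$ about $x$ and
radially transported frames. Contract any free tensor indices with auxiliary
vectors. Each factor of the integrand, divided by its flat Gaussian if it has
one, is then a series of complete contractions of vectors with curvature tensors
and their derivatives at $x$. The coefficients do not depend on
$d$.\cite{gilkey} Call a term connected if it is not a product of two complete
contractions.

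Suppose that such a series $Q$ is additive under products of manifolds, and let
$Q_j$ collect its terms with $j$ connected factors. Evaluate $Q$ on the product
of $n$ copies of the manifold, with each vector repeated in every copy. This
gives $\sum_jn^jQ_j=nQ$ for all $n$, so $Q=Q_1$. Thus an additive series
consists of connected terms.

Let $k_e$ be the scalar kernel with coupling $\xi_e$, and $k_e^0$ its flat
value. Scalar kernels and volume elements multiply under products. Hence
\begin{equation}
\Phi=\sum_e\ln(k_e/k_e^0)+\sum_v\ln\sqrt{g(y_v)}
\end{equation}
is a sum of connected terms. The frame, the connection and the ratio $K_e/k_e$
for a vector are block diagonal on a product, so the same holds for them. For a
spinor, $K_e/k_e=e^{\Psi_e}$ is a tensor product. The coefficient of each
antisymmetrized product of Dirac matrices in $\Psi_e$ is therefore also a sum of
connected terms.

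After the derivatives are carried out, the integrand is a finite sum of
products. Each product contains the flat Gaussian, $e^\Phi$, exponentials of the
$\Psi_e$, and a bounded number of other connected factors. I call these last
factors explicit. They come from the vector lines, vertices, Dirac matrices and
derivatives.

Gaussian integration and spinor traces only join indices in pairs. A factor of
$R$ can therefore come only from a term with one undifferentiated Riemann tensor
that is not joined to another curvature tensor. Let $\Phi_1$ be the part of
$\Phi$ with one undifferentiated Riemann tensor. Its fully self-contracted
copies sum to $\exp\langle\Phi_1\rangle$ by Wick's theorem. Any other copy that
yields $R$ must be joined to an explicit factor. The corresponding part of
$\Psi_e$ is proportional to $R_{abcd}\gamma^a\gamma^by_{e_+}^cy_{e_-}^d$. Its
Dirac matrices give zero when paired with each other, so it too must be joined
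to an explicit factor in order to yield $R$. Thus every $R$ outside the
exponential uses up an explicit factor. This proves the bound, which is zero for
a scalar graph without derivatives.

It remains to show that $\langle\Phi_1\rangle=fR$. With $y=y_{e_+}$ and
$y'=y_{e_-}$, the normal-coordinate expansion\cite{cg} gives
\begin{align}
\Phi_1=\sum_e\Big[&(\tfrac16-\xi_e)Rt_e+\tfrac1{12}R_{ab}(y-y')^a(y-y')^b
 \nonumber\\
&+\frac{1}{12t_e}R_{abcd}\,y^ay'^by^cy'^d\Big]
 -\tfrac16\sum_vR_{ab}y_v^ay_v^b .
\end{align}
The covariance is $\langle y_v^ay_w^b\rangle=2j_{vw}\delta^{ab}$, where $j$ is
the inverse of the network Laplacian grounded at the root. It satisfies
$j_{vv}=\rho_v$ and $2j_{e_+e_-}=\rho_{e_+}+\rho_{e_-}-r_e$. The quartic
contraction has the average $4R(\rho_{e_+}\rho_{e_-}-j_{e_+e_-}^2)$, and so
\begin{align}
\frac{\langle\Phi_1\rangle}{R}=\sum_e\Big[&(\tfrac16-\xi_e)t_e+\frac{r_e}{6}
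 \nonumber\\
&+\frac{2r_e(\rho_{e_+}+\rho_{e_-})-r_e^2-(\rho_{e_+}-\rho_{e_-})^2}{12t_e}\Big]
 -\frac13\sum_v\rho_v .
\label{eq:average}
\end{align}
At each vertex other than the root, Kirchhoff's law reads
$\sum_{e=vw}(j_{vv}-j_{vw})/t_e=1$. Multiplying by $2\rho_v$ and summing gives
\begin{equation}
2\sum_v\rho_v=\sum_e
\frac{(\rho_{e_+}-\rho_{e_-})^2+r_e(\rho_{e_+}+\rho_{e_-})}{t_e}.
\end{equation}
Substitution in Eq.~(\ref{eq:average}) gives $\langle\Phi_1\rangle=fR$, which
completes the proof.

For scalar fields with a polynomial potential, the term linear in $R$ now gives
Newton's constant to all loop orders:
\begin{equation}
\frac1{16\pi G}=\kappa_B-\frac12\sum_i\xi_i\phi_i^2
+\sum_{\rm graphs}\int\prod_edt_e\;{\cal F}(t)
 \left(\frac\ell4-\tau-\sum_e\xi_et_e\right).
\label{eq:allloop}
\end{equation}
Here the parameters are bare, the masses and $\xi_i$ are diagonal, and $\phi_i$
is the expectation value in the flat vacuum. The sum is over one-particle
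irreducible graphs, and ${\cal F}$ is the ordinary flat-spacetime proper-time
integrand, including couplings and symmetry factor. The shift of $\phi_i$ with
$R$ does not contribute, because the effective potential is stationary.

The quantity $\tau$ is known in arithmetic geometry. At distance $s$ along line
$e$, the resistance $\rho(s)$ to the root is quadratic, with
$\rho''=-2(t_e-r_e)/t_e^2$. Hence Eq.~(\ref{eq:tau}) says that
$\tau=\frac14\int\rho'^2ds$. This is the tau constant of the metrized
graph.\cite{tau} It is positive and independent of the root, and
$\tau\le\ell/12$ for a graph without bridges.\cite{cinkir} For a common coupling
$\xi$, Parker's constant $B$ is thus replaced in each irreducible graph by
\begin{equation}
B_{\rm graph}=\xi-\frac14+\frac{\tau}{\ell},\qquad
\xi-\frac14<B_{\rm graph}\le\xi-\frac16 .
\end{equation}

\section{Two-Loop Gravitational Constant}

Now consider a general renormalizable theory in the 't~Hooft--Feynman gauge. By
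covariance, the coefficient of $R$ may be found on a space of constant curvature
$k$, with $R=d(d-1)k$. Masses and couplings are evaluated at the classical
solution on that space, and I work to first order in $k$. Define
$q_e=m_e^2+\xi_eR$, except that $q_e=m_e^2+R/d$ for a vector.

A line that closes on itself gives $J_e=J(q_e-R/6)$ times its index or mass
factor, where
\begin{equation}
J(q)=(4\pi)^{-d/2}\,\Gamma(1-d/2)\,q^{d/2-1}.
\end{equation}
Every two-loop graph factorizes into such loops and tree propagators, except the
graph with three lines joining two vertices. For that graph let
$U=t_1t_2+t_2t_3+t_3t_1$ and $r=t_1t_2t_3/U$. Equation~(\ref{eq:tau}) gives
$\tau=\ell/12-r/6$, which reproduces the scalar result of Ref.~\cite{cg}. I
therefore define
\begin{gather}
[\varphi]=(4\pi)^{-d}\int d^3t\;U^{-d/2}e^{-\sum q_et_e}
 \left\{1+\tfrac16R(\ell+r)\right\}\varphi(t),\\
I=[1],\qquad Z_e=R\,[r/t_e],\nonumber\\
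Y_1=J_2J_3-q_1I,\qquad X_{12}=\tfrac12(Y_1+Y_2-Y_3),
\end{gather}
and their permutations. Note that $Z_1+Z_2+Z_3=RI$.

Let $G_e$, $D_e$ and $S_e$ be the scalar, vector and spinor propagators from
$x'$ to $x$, and let $\tilde S_e$ run the other way. Write the three-vector
vertex as $V=\sum_eT_e^m\nabla_m^{(e)}$, where
$T_1^m=\delta_{ab}\delta_{cm}-\delta_{ac}\delta_{bm}$ and $T_2,T_3$ follow
cyclically. With $\int$ denoting integration over $x'$, the graphs that occur
are
\begin{align}
\textstyle\int G_1G_2G_3&=I,\nonumber\\
\textstyle\int D_1^{ab}D_2^{ab}G_3&=d\,I,\nonumber\\
\textstyle\int D_3^{ab}\,\nabla_aG_1\nabla'_bG_2&=-X_{12},\nonumber\\
\textstyle\int D_3^{ab}\,G_1\overleftrightarrow{\nabla}_{\!a}
 \overleftrightarrow{\nabla}'_{\!b}G_2
 &=2Y_1+2Y_2-Y_3+\tfrac12(Z_1+Z_2),\nonumber\\
\textstyle\int G_3\,{\rm tr}\,S_1\tilde S_2
 &=4m_1m_2I-(4X_{12}+Z_1+Z_2),\nonumber\\
\textstyle\int D_3^{ab}\,{\rm tr}\,\gamma_aS_1\gamma_b\tilde S_2
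 &=4d\,m_1m_2I+(d-2)(4X_{12}+Z_1+Z_2),\nonumber\\
\textstyle\int VV'D_1D_2D_3&=3(d-1)(Y_1+Y_2+Y_3)+(d+2)RI .
\label{eq:table}
\end{align}
The third line is the ghost graph. Each line is multiplied by the same couplings
and symmetry factor as in flat spacetime. An anticommuting $\gamma_5$ at both
vertices changes only the relative sign of $m_1m_2$ and the overall sign.

To derive these formulas, let $z_a$ be the gradient at $x$ of half the squared
geodesic distance. Identify the frames at $x$ and $x'$ by the parallel
transporter $P$. To first order, a line is $\int dt\,e^{-qt}KP$, where $K$ is
the minimally coupled scalar kernel. It satisfies
$\nabla_aK=-\nabla'_aK=-uz_aK$, with $u=1/2t-(d-1)k/6$. The standard bitensor
identities\cite{aj} become
\begin{gather}
\nabla_az_a=d-\tfrac13(d-1)kz^2,\qquad
\nabla'_bz_a=-\delta_{ab}-\tfrac16k(z^2\delta_{ab}-z_az_b),
\label{eq:geo1}\\
\gamma\cdot\nabla P=-\tfrac14(d-1)k\,\gamma\cdot z\,P,\qquad
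\nabla_aP_{bc}=\nabla'_aP_{bc}=\tfrac12k(\delta_{ac}z_b-\delta_{ab}z_c),
\label{eq:geo2}
\end{gather}
where the second line refers to spinors and vectors, respectively.

The first two lines of Eq.~(\ref{eq:table}) follow because $P$ is orthogonal. By
the field equation, $-\nabla^2$ acting on line $e$ gives $Y_e$. Integration by
parts then shows that $\nabla G_1\cdot\nabla G_2$ gives $X_{12}$, which proves
the third line.

In terms of order $k$ one may use the flat average $\langle z^2\rangle=2dr$, so
an insertion of $(d-1)ku_ez^2$ gives $Z_e$. Equation~(\ref{eq:geo1}) implies
\begin{equation}
\nabla_a\nabla'_aK=-\nabla^2K+\tfrac12(d-1)kuz^2K .
\end{equation}
Two derivatives at opposite ends of one line therefore give $Y_e+Z_e/2$. Adding
the cross terms $2X_{12}$ gives the fourth line.

A spinor line contains $m+v\,\gamma\cdot z$, with $v=u+(d-1)k/4$. The sign of
$z$ is reversed in $\tilde S$. The insertion $v_1v_2z^2$ gives
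$X_{12}+(Z_1+Z_2)/4$, and taking the traces gives the fifth and sixth lines.

In the last line, the contraction $T_e^m\cdot T_{e'}^n$ equals
$2(d-1)\delta^{mn}$ for $e=e'$ and $-(d-1)\delta^{mn}$ otherwise. The terms in
which both derivatives act on scalar kernels thus give $(d-1)(3\sum_eY_e+RI)$.
If only one derivative acts on a transporter, Eq.~(\ref{eq:geo2}) replaces its
vertex by a multiple of $z_m\sum_eT_e^m$, which vanishes. Derivatives of two
different transporters are of order $k^2$. If both act on the same transporter,
they give the factor
\begin{equation}
2(\delta_{aa'}\delta_{mn}-\delta_{an}\delta_{ma'})\;
\tfrac12k(\delta_{ma}\delta_{na'}-\delta_{ma'}\delta_{na})=R .
\end{equation}
The three lines together add $3RI$, and this completes Eq.~(\ref{eq:table}).

No new integral is needed to evaluate these expressions. At $R=0$ one has
$X_{12}=\frac d2[r/t_1t_2]$. With $\partial_e=\partial/\partial q_e$, it follows
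that
\begin{equation}
[t_e]=-\partial_eI,\qquad [r/t_1]=-\frac2d\,\partial_2X_{12},\qquad
[r]=\frac2d\,\partial_1\partial_2X_{12}.
\end{equation}
Thus the whole two-loop contribution to $G^{-1}$, including its finite part, is
expressed through $J$ and mass derivatives of the flat integral $I$. That
integral is known in closed form for arbitrary masses.\cite{fjj}

\section{Finite Mass Relation}

Take an unbroken gauge theory with a simple group, coupling $g$, and Dirac
fermions. Let one multiplet, of dimension $N$ and Casimir invariant $C$, have
mass $m$, and let the others be massless. Its one-loop contribution to
$(16\pi G)^{-1}$ is $NJ(m^2)/6$. Its two-loop graph is $g^2NC/2$ times the sixth
line of Eq.~(\ref{eq:table}), with $q_1=q_2=m^2+R/4$ and $q_3=R/d$.
This equals\cite{ir}
\begin{equation}
2g^2NC\left\{2m^2I-\frac{d-2}{2}J_1^2
 +(d-2)\left(\frac{RI}{2d}-\frac{Z_3}{4}\right)\right\}.
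\label{eq:ffv}
\end{equation}
The flat integrals follow from the standard formula
\begin{equation}
\int d^3t\,\frac{t_1^{a-1}t_2^{b-1}t_3^{c-1}}{U^\nu}e^{-t_1-t_2}
=\frac{\Gamma(c)\Gamma(\nu-c)\Gamma(a+c-\nu)\Gamma(b+c-\nu)
\Gamma(a+b+c-2\nu)}{\Gamma(\nu)\Gamma(a+b+2c-2\nu)} .
\end{equation}
For $m=1$ and $R=0$, in units of $J(m^2)^2$, they are
\begin{gather}
[1]=-\frac{d-2}{2(d-3)},\qquad [t_1+t_2]=\frac{d-2}{2},\qquad
[t_3]=\frac{d-2}{4(d-5)},\nonumber\\
[r]=\frac{d-4}{d}\,[t_3],\qquad [r/t_3]=\frac{d-2}{d}\,[1].
\end{gather}
The coefficient of $R$ in $I$ is then
\begin{equation}
-\tfrac1{12}[t_1+t_2]+\left(\tfrac16-\tfrac1d\right)[t_3]+\tfrac16[r]
=-\frac{(d-2)^2}{24d}.
\end{equation}
The other two terms in the braces of Eq.~(\ref{eq:ffv}) contribute
$-(d-2)^2/24$ and $(d-2)^2(d-4)/[8d(d-3)]$. In terms of bare parameters, the
total is
\begin{equation}
\frac1{16\pi G}=\kappa_B+\frac N6J(m_B^2)
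-g_B^2NC\,\frac{(d-2)^2(d^2-4d+6)}{12\,d\,(d-3)}\,\frac{J(m_B^2)^2}{m_B^2}.
\label{eq:bare}
\end{equation}

Let $h=g^2/16\pi^2=\alpha/4\pi$ and $L=\ln(m^2/\mu^2)$. In the
$\overline{\rm MS}$ scheme, $m_B^2=m^2(1-6Ch/\epsilon)$. With
$E=e^{\epsilon(\gamma_E-L)}\Gamma(1+\epsilon)$, the terms of order $h$ are
\begin{equation}
\frac{NChm^2}{16\pi^2}\left\{\frac{E}{\epsilon^2}-\frac{E^2}{2\epsilon^2}
\left(1+\frac76\epsilon+\frac{31}{12}\epsilon^2\right)\right\}.
\end{equation}
The terms in $L/\epsilon$ cancel, as renormalizability requires. Absorbing the
remaining poles in $\kappa_B$ leaves
\begin{equation}
\frac1{16\pi G}=\kappa(\mu)+\frac{Nm^2}{96\pi^2}
\left\{L-1-Ch\left(3L^2-7L+\frac{31}{4}\right)+O(h^2)\right\}.
\label{eq:twoloop}
\end{equation}

The mass and coupling run according to
$d\ln m^2/d\ln\mu^2=-\gamma_0h-\gamma_1h^2-\cdots$ and
$dh/d\ln\mu^2=-\beta_0h^2-\beta_1h^3-\cdots$, where\cite{rg}
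\begin{align}
\gamma_0&=6C,&\gamma_1&=3C^2+\tfrac{97}{3}CC_A-\tfrac{20}{3}CT,\nonumber\\
\beta_0&=\tfrac{11}{3}C_A-\tfrac43T,&
\beta_1&=\tfrac{34}{3}C_A^2-\tfrac{20}{3}C_AT-4\textstyle\sum_iC_iT_i .
\end{align}
Here $C_A$ is the adjoint Casimir invariant, and $T=\sum_iT_i$ is the total
index of the Dirac multiplets. Since $G$ does not depend on $\mu$,
Eq.~(\ref{eq:twoloop}) gives
\begin{equation}
\frac{d\kappa}{d\ln\mu^2}=\frac{Nm^2}{96\pi^2}\,b(h),\qquad
b(h)=1+7Ch+O(h^2).
\label{eq:flow}
\end{equation}
Higher orders have the same form, because counterterms are polynomial in $m$.

At large $\mu$, the squared mass falls as $(\ln\mu)^{-\gamma_0/\beta_0}$.
Suppose that
\begin{equation}
\gamma_0>\beta_0>0 .
\label{eq:condition}
\end{equation}
For $SU(3)$ with $n_f$ quarks, this means $5\le n_f\le16$. The right side of
Eq.~(\ref{eq:flow}) is then integrable, and $\kappa(\mu)$ has a finite limit
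$\kappa_\infty$. A change of mass-independent subtraction scheme adds to
$\kappa$ a term $m^2(\mu)$ times a power series in $h$. Such a term vanishes as
$\mu\to\infty$. Therefore $\kappa_\infty$, the coefficient of $R$ in the
short-distance action, is the same in all these schemes. It gives a definite
meaning to the constant $\kappa$ of Eq.~(\ref{eq:parker}), without any tuning of
the spectrum.

Write $\kappa(\mu)=\kappa_\infty-Nm^2c(h)/96\pi^2$. Then Eq.~(\ref{eq:flow})
becomes
\begin{equation}
(\gamma_0h+\gamma_1h^2+\cdots)\,c+(\beta_0h^2+\beta_1h^3+\cdots)\,c'=b(h).
\end{equation}
The homogeneous solution is excluded because $m^2c$ must vanish at large $\mu$.
In the series $c=\sum_{n\ge-1}c_nh^n$, each $c_n$ first appears multiplied by
$\gamma_0+n\beta_0$, which is positive. Hence the series is determined to all
orders.\cite{sc} It begins with
\begin{equation}
c_{-1}=\frac1{\gamma_0-\beta_0},\qquad
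c_0=\frac76-\frac{\gamma_1-\beta_1}{\gamma_0(\gamma_0-\beta_0)} .
\end{equation}
Now set $\mu$ equal to the pole mass $M$ in Eq.~(\ref{eq:twoloop}), and
use\cite{rg} $m^2(M)=M^2(1-8Ch+\cdots)$. With $\alpha=\alpha(M)$, the result is
\begin{gather}
\frac1G=16\pi\kappa_\infty-\frac{2NM^2}{3(\gamma_0-\beta_0)\,\alpha}
\left[1+\eta\,\frac{\alpha}{4\pi}+O(\alpha^2)\right],
\label{eq:main}\\
\eta=\frac{13}{6}(\gamma_0-\beta_0)-8C-\frac{\gamma_1-\beta_1}{\gamma_0}.
\nonumber
\end{gather}
This replaces Eq.~(\ref{eq:parker}). The term in $\eta$ is of the order of
Parker's term, and it depends on the two-loop graph through the coefficient $7C$
in Eq.~(\ref{eq:flow}). Effects of the confinement scale, including the
ambiguity of Ref.~\cite{david}, are smaller than $M^2$ times any power of
$\alpha$. For $SU(3)$ with six flavors, one of them massive,
\begin{equation}
\frac1G=16\pi\kappa_\infty-\frac{2M^2}{\alpha}
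\left[1-\frac{75\,\alpha}{16\pi}+O(\alpha^2)\right],
\end{equation}
whereas the mass term from Eq.~(\ref{eq:parker}) would be $+M^2/4\pi$.

The Adler--Zee formula provides a check that uses only flat-spacetime data. It
gives the mass contribution to $(16\pi G)^{-1}$ as
$-\frac1{12}\int ds\,\sigma(s)/s^2$, where $\sigma$ is the spectral density of
the trace of the stress tensor. To the present order, the relevant part of the
trace is $(1+6Ch)m\bar\psi\psi$. The density of $m\bar\psi\psi$ has the known
correction $1+17Ch$ at large $s$.\cite{bl} Thus
\begin{equation}
\sigma(s)=\frac{N}{8\pi^2}\,s\,m^2(s)\,(1-4M^2/s)^{3/2}\,[1+29Ch(s)] .
\end{equation}
The threshold factor adds $-8M^2/3$ to $\int_{M^2}^\infty m^2ds/s$. Agreement
with Eqs.~(\ref{eq:twoloop}) and (\ref{eq:flow}) then requires
\begin{equation}
(29-7)\,C\int_{M^2}^\infty h\,m^2\,\frac{ds}{s}=\left(\frac83+1\right)M^2 .
\end{equation}
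This holds, since the integral equals $M^2/6C$ at leading order.

The leading term extends to scalars. For a scalar multiplet, $B=\xi-1/6$ and
$m^2$ have the same one-loop anomalous dimension.\cite{bos} Suppose that the
quartic couplings are asymptotically free and proportional to $g^2$. Suppose
also that $d\ln|B_im_i^2|/d\ln\mu^2=-\gamma_{0i}h$ at one loop, with
$\gamma_{0i}>\beta_0$. Integrating the flow implied by Eq.~(\ref{eq:oneloop}),
as in Ref.~\cite{elor}, gives for comparable masses
\begin{equation}
\frac1{16\pi G}=\kappa_\infty
+\sum_i\frac{8\pi}{(\gamma_{0i}-\beta_0)\,\alpha}\,A_iB_iN_iM_i^2+O(M^2).
\label{eq:general}
\end{equation}
Higher-loop terms shift $B_i$ by $O(h)$ and affect only the remainder. Each term
of Parker's sum is thus multiplied by $-8\pi/[(\gamma_{0i}-\beta_0)\alpha]$.

An example is $SU(3)$ with sixteen massless quarks and one complex scalar
triplet with potential $m^2\phi^\dagger\phi+\lambda(\phi^\dagger\phi)^2$. Here
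$\beta_0=1/6$, and $w=\lambda/g^2$ obeys\cite{cel}
\begin{equation}
\frac{dw}{d\ln\mu^2}=\left(14w^2-\frac{47}{6}w+\frac{13}{12}\right)h .
\end{equation}
At the fixed point $w=1/4$, one has $d\ln m^2/d\ln\mu^2=(8w-4)h=-2h$, so
$\gamma_{0i}=4$. If $\kappa_\infty=0$ and $G=M_{\rm Pl}^{-2}$, then
Eq.~(\ref{eq:general}) gives
\begin{equation}
\left(\frac{M}{M_{\rm Pl}}\right)^2
=\frac{23\,\alpha}{72\,(\xi-1/6)}\,[1+O(\alpha)],
\end{equation}
with $\xi$ evaluated at $M$. This requires $\xi>1/6$, opposite to the sign
required by Eq.~(\ref{eq:parker}). At weak coupling it also allows a single
multiplet well below the Planck mass to account for all of $G$.

In summary, the partial summation of the propagator extends to vacuum graphs of
every loop order, with the number $1/6$ replaced by $1/4-\tau/\ell$. This gives
the gravitational constant to all orders in scalar theories, and
Eq.~(\ref{eq:table}) gives it at two loops when spinors and vectors are present.
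When Eq.~(\ref{eq:condition}) holds, the effect of a fermion mass on $G$ is the
finite quantity in Eq.~(\ref{eq:main}). The scheme-independent form of Parker's
conjecture is $\kappa_\infty=0$. I have not derived that condition, but it can
now be tested without ambiguity. It fails in the weakly coupled fermionic
theories considered here, because it would make $G$ negative. In the scalar
example it is consistent and fixes the particle mass in Planck units.

\begin{thebibliography}{99}
\bibitem{ir} The expansion of $J_3$ in powers of $R$ consists of scaleless
integrals, which vanish in dimensional regularization. The infrared
singularities of these integrals and of $[t_3]$ cancel in the full graph,
because the vacuum polarization tensor vanishes at zero momentum.
\end{thebibliography}

\end{document}
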